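\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=27mm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Elliptic cutoff method and sharp volume growth\\ under discrete Ricci curvature bounds with exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with degrees at most $D\geq4$, and let $W$ be a finite non-empty set containing all vertices of negative Bakry-\'Emery curvature. We prove that at most $C(D)\,|W|\,r^{\lfloor D/2\rfloor}$ vertices lie within distance $r$ of $W$. Nothing is assumed about the curvature on $W$, and both the exponent and the linear dependence on $|W|$ are optimal. The proof rests on a local theory: $CD(0,\infty)$ on a single ball implies volume doubling and the Poincar\'e, parabolic Harnack and Cheng-Yau inequalities on a ball of comparable radius. We also bound the Laplace eigenvalues and the number of ends in terms of $|W|$.
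\end{abstract}

\section{Introduction}

Several notions of Ricci curvature on graphs are now in use (see \cite{Sch99,LY10,CLP20} for Bakry-\'Emery curvature, \cite{Oll09} for Ollivier curvature, and \cite{EM12} for entropic curvature). A central question for Bakry-\'Emery curvature has been whether it controls volume growth as in Bishop's theorem \cite[Conjecture~9.10]{CLP20}. Volume doubling was proved under a stronger non-linear curvature condition in \cite{HLLY19}, under $CD(0,n)$ in \cite{Mun19,RP}, and under $CD(0,\infty)$ for edge-regular graphs in \cite{BPS26}. Guo, Huang and Huang \cite{GHH26} then obtained doubling and the Poincar\'e inequality for all graphs of bounded degree satisfying $CD(0,\infty)$. Ding, Liu and Zhou \cite{DLZ26} extended this to weighted graphs and found the sharp bound
\[
|B(x,r)|\leq Cr^{\lfloor D/2\rfloor},
\]
where $D$ is the maximal degree.

All these results need the curvature bound at every vertex. They use the heat semigroup of the whole graph, and they cannot be applied to a subgraph because cutting creates new negative curvature. M\"unch \cite{Mun18} addressed this difficulty with the perpetual cutoff method. He bounded the distance to an exception set $W$ when the curvature is uniformly positive outside $W$, improving on \cite{LMPR19}; see also \cite{MR20} for spectrally positive curvature. For non-negative curvature outside a finite set, Hua and M\"unch \cite{HM22} showed that there are finitely many non-parabolic ends. As far as we know, no polynomial volume bound was available in the presence of exceptions.

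We prove the sharp volume bound for arbitrary finite exception sets. In Theorem~\ref{thm:main}, we show
\[
|\{x: d(x,W)\leq r\}|\leq C\,|W|\,r^{\lfloor D/2\rfloor}\qquad(r\geq1)
\]
for every graph with degrees at most $D\geq4$ which satisfies $CD(0,\infty)$ outside a finite set $W\neq\emptyset$. The constant depends only on $D$. In particular, it does not depend on the curvature, the diameter or the shape of $W$. If the curvature is non-negative everywhere, the choice $W=\{x\}$ recovers the bound of \cite{DLZ26} for unweighted graphs.

The first part of the proof shows that the theory is local. In Section~\ref{sec:cutoff}, we introduce an elliptic counterpart of the perpetual cutoff. It is an obstacle problem whose solution has compact support, so that the curvature outside a ball never enters. In Theorems~\ref{thm:local} and~\ref{thm:localgrowth}, we deduce doubling, the Poincar\'e inequality, the parabolic Harnack inequality and sharp volume growth from $CD(0,\infty)$ on one ball. We also obtain the Cheng-Yau estimate
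\[
\sqrt{\Gamma u(x)}\leq \frac Cr\,u(x)
\]
whenever $u>0$ is harmonic on $B(x,r)$ and $CD(0,\infty)$ holds on $B(x,r)$. Local gradient estimates of this kind were known under the non-linear condition $CDE$, see \cite{BHLLMY15}.

Local doubling only gives a large exponent for the growth around $W$, since the number of balls needed to cover a shell could multiply from one scale to the next. The second part of the proof excludes this. Making a function flat on $W$ costs $O(|W|)$ linear conditions, and a function which is flat on $W$ does not see the curvature there. We deduce that at each scale, the volume grows at most linearly, apart from the contribution of $O(|W|)$ balls; see Section~\ref{sec:exceptions}.

As an application, we prove in Corollary~\ref{cor:eigen} that the Laplace eigenvalues of every finite graph satisfy
\[
\lambda_j\leq C\left(\frac{|W|+j}{|V|}\right)^{2/\lfloor D/2\rfloor}.
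\]
This gives a polynomial rate in the theorem of Salez \cite{Sal22} that bounded degree expanders have a positive proportion of negatively curved vertices. In Proposition~\ref{pro:ends}, we bound the number of all ends, parabolic or not, by $(D+1)|W|$. Section~\ref{sec:discussion} describes the limits of our results and some open questions.

\section{Setup and notation}

Throughout, $G=(V,E)$ is a connected simple graph with degrees at most $D$, where $D\geq4$, and
\[
k:=\lfloor D/2\rfloor .
\]
We write $d$ for the graph distance and $B(x,r):=\{y:d(x,y)\leq r\}$. The \emph{Laplacian} is $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$, and
\[
2\Gamma(f,g):=\Delta(fg)-f\Delta g-g\Delta f,\qquad
2\Gamma_2(f,g):=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f).
\]
We abbreviate $\Gamma f:=\Gamma(f,f)$ and $\Gamma_2f:=\Gamma_2(f,f)$. The \emph{gradient} $\nabla f(x):=2^{-1/2}(f(y)-f(x))_{y\sim x}$ is a vector in $\R^{\deg x}$ with $|\nabla f|^2=\Gamma f$. The graph satisfies $CD(0,\infty)$ at $x$ if $\Gamma_2f(x)\geq0$ for all $f$.

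We fix an \emph{exception set} $W\subset V$ such that $CD(0,\infty)$ holds on $V\setminus W$, and we put $\rho:=d(\cdot,W)$. Up to Section~\ref{sec:localgrowth}, the set $W$ may be infinite or empty. Unless stated otherwise, the constants $c,C>0$ depend only on $D$. We write $\rho(x)\gg r$ if $\rho(x)>Kr$ for a sufficiently large $K$ depending only on $D$.

Let $P_t=e^{t\Delta}$ be the heat semigroup, $p_t$ its symmetric kernel, and $X_t$ the associated random walk. The exit time from $B(x,r)$ is denoted by $\tau(x,r)$. A function is \emph{caloric} on a set if $\partial_tu=\Delta u$ there. For caloric $u$,
\begin{equation}\label{eq:bochner}
(\partial_t-\Delta)u^2=-2\Gamma u,\qquad(\partial_t-\Delta)\Gamma u=-2\Gamma_2u .
\end{equation}
If $(\partial_s-\Delta)Q\leq0$ on $[0,t]\times B(x,r)$ and $\sigma=\tau(x,r)\wedge t$, then Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
Q_t(x)\leq\E_xQ_{t-\sigma}(X_\sigma).
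\end{equation}
Finally, the \emph{resolvent} is $J_t:=(1-t\Delta)^{-1}$. Thus $J_tf(x)=\E_xf(X_T)$ for an independent exponential time $T$ with mean $t$.

\section{Point masses, Gamma calculus, and resolvents}

The first lemma substitutes for a dimension bound. The ideas of testing $\Gamma_2$ against point masses and of smoothing by the resolvent are due to \cite{GHH26}.

\begin{lemma}\label{lem:dim}
If $\rho(x)>2$, then $(\Delta f(x))^2\leq C\sum_{y\in B(x,2)}\Gamma_2f(y)$ for all $f$.
\end{lemma}

\begin{proof}
Let $g=\one_x$. At $x$, we have
\[
2\Delta\Gamma(f,g)=(\deg x-1)\Delta f,\qquad 2\Gamma(f,\Delta g)=(\deg x+1)\Delta f,\qquad2\Gamma(g,\Delta f)=-\Delta^2f.
\]
Hence $2\Gamma_2(f,g)(x)=\frac12\Delta^2f(x)-\Delta f(x)$. Summation by parts gives $\sum_y\Gamma_2(f,g)(y)=\sum_y\Delta f\Delta g=\Delta^2f(x)$, and only $y\in B(x,2)$ contribute. So $\Delta f(x)$ is a combination of the numbers $\Gamma_2(f,g)(y)$, $y\in B(x,2)$, with bounded coefficients. At these vertices $\Gamma_2$ is positive semidefinite, so that $\Gamma_2(f,g)^2\leq\Gamma_2f\cdot\Gamma_2g\leq C\Gamma_2f$.
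\end{proof}

\begin{lemma}\label{lem:res}
Let $t>0$ and let $v,f$ be functions on $V$.
\begin{enumerate}[(i)]
\item If $0<s\leq t$, then $J_s\leq(t/s)J_t$ as kernels.
\item If $t\geq1$ and $y\sim y'$, then $J_t(x,y')\leq(D+1)J_t(x,y)$.
\item If $\mu:=v-t\Delta v-f$ satisfies $\Gamma(v,\mu)\leq0$, then $(1-t\Delta)\Gamma v+2t\Gamma_2v\leq\Gamma f$.
\item If $\Gamma v(x)=0$, then $\Gamma_2v(x)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from $J_t=t^{-1}\int_0^\infty e^{-\sigma/t}P_\sigma\,d\sigma$, and (ii) from $(1-t\Delta)J_t(x,\cdot)\geq0$. The left side in (iii) equals $\Gamma v-2t\Gamma(v,\Delta v)=-\Gamma v+2\Gamma(v,f)+2\Gamma(v,\mu)$, which is at most $\Gamma f$. In (iv), we have $2\Gamma_2v(x)=\sum_{y\sim x}\Gamma v(y)$.
\end{proof}

\section{Elliptic cutoff method}\label{sec:cutoff}

In \cite{Mun18}, the heat flow is cut off from below at a constant level at all times, which does not increase the gradient. We apply the same idea to the resolvent equation. The new point is that the solution has small support. This follows from the usual non-degeneracy argument for obstacle problems, with a barrier supplied by induction on the scale.

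\begin{theorem}\label{thm:cutoff}
Let $r>0$ and $\rho(x)>2r$. Then there is $\chi:V\to[0,1]$ with $\chi=1$ on $B(x,r/8)$ and $\chi=0$ outside $B(x,r)$ such that $|\nabla\chi|\leq C/r$ and $|\Delta\chi|\leq C/r^2$.
\end{theorem}

\begin{proof}
Let $\Lambda\geq9D$ be a large constant. A \emph{barrier} for $B(x,r)$ is a function $\varphi\geq0$ with $\varphi(x)=0$, with $\varphi\geq1$ outside $B(x,r)$, and with $\Delta\varphi\leq\Lambda/r^2$ on $V$. We construct a barrier along with $\chi$. For $r\leq3$, take $\chi=\one_x$ and $\varphi=1-\one_x$. Let $r>3$ and assume by induction that $B(y,r/4)$ has a barrier whenever $\rho(y)>r/2$. Until $\Lambda$ is fixed in Step 3, no constant $C$ depends on $\Lambda$.

Let $f:=r/2-d(x,\cdot)$ and $0<t\leq t_0:=r^2/(100\Lambda)$. Let $v=v_t$ be the bounded solution of
\begin{equation}\label{eq:obstacle}
\min\{v,\;v-t\Delta v-f\}=0 .
\end{equation}
It is the fixed point of the contraction of $\ell_\infty(V)$ which maps $v$ to the function $y\mapsto\big(f(y)+t\sum_{z\sim y}v(z)\big)_+/(1+t\deg y)$. In particular, $0\leq v\leq r/2$.

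\emph{Step 1: $v$ vanishes outside $B(x,r)$.} Suppose $d(x,y)=\lfloor r\rfloor+1$ and $v(y)>0$. Since $\rho(y)>r-1>r/2$, there is a barrier $\varphi$ for $B(y,r/4)$. The function $v-r\varphi$ is positive at $y$ and negative outside $B(y,r/4)$. So it attains its maximum at some $z\in B(y,r/4)$ with $v(z)>0$. As $f(z)\leq-r/4$,
\[
\Delta(v-r\varphi)(z)\geq\frac r{4t}-\frac{16\Lambda}r>0,
\]
which is impossible. Hence $v$ vanishes on this sphere. Since $f<0$ beyond it, the bounded function $\tilde v:=v\one_{V\setminus B(x,r)}$ satisfies $(1-t\Delta)\tilde v\leq0$ on $V$. Thus $\tilde v=0$.

\emph{Step 2: $v_t\geq f-C\sqrt t$.} At a maximum of $f-v$, we have $\Delta v\geq\Delta f\geq-D$. Hence $v\geq f-Dt$, which settles the case $t\leq1$.

Let $t\geq1$. The function $\mu=v-t\Delta v-f$ is non-negative and vanishes where $v>0$, so $\Gamma(v,\mu)\leq0$. By Step 1, both $\Delta v$ and $\Gamma v$ vanish outside $B(x,r+1)$, and $CD(0,\infty)$ holds on $B(x,r+3)$. Therefore $\Gamma_2v\geq0$ on $V$, and the inequality of Lemma~\ref{lem:dim} holds for $v$ at every vertex. Applying $J_t$ to Lemma~\ref{lem:res}~(iii) gives
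\begin{equation}\label{eq:cutgrad}
\Gamma v+2tJ_t\Gamma_2v\leq D/2 .
\end{equation}
(This also holds for $t<1$.) By Lemma~\ref{lem:dim} and Lemma~\ref{lem:res}~(ii), we get $J_t(\Delta v)^2\leq C/t$.

Now let $w:=v_{t/2}-v_t$. Where $w>0$, we have $(1-\frac t2\Delta)v_{t/2}=f\leq(1-t\Delta)v_t$. Hence $(1-\frac t2\Delta)w_+\leq\frac t2|\Delta v_t|$ on $V$, and
\[
w\leq\tfrac t2J_{t/2}|\Delta v_t|\leq t\big(J_t(\Delta v_t)^2\big)^{1/2}\leq C\sqrt t .
\]
Summing over $t,t/2,t/4,\dots$ until the parameter is below one proves the claim.

\emph{Step 3: Conclusion.} Let $v=v_{t_0}$. If $\Lambda$ is large, Step 2 gives $v\geq r/4$ on $B(x,r/8)$. It also gives $\Delta v\geq-C/\sqrt{t_0}$, because $\Delta v=(v-f)/t_0$ where $v>0$ and $\Delta v\geq0$ elsewhere. Put $\varphi:=16r^{-2}(v(x)-v)_+^2$. Since $\Delta(g_+^2)\leq2g_+\Delta g+2\Gamma g$ for every $g$, we obtain from \eqref{eq:cutgrad}
\[
\Delta\varphi\leq16r^{-2}\big(Cr/\sqrt{t_0}+D\big)\leq C\sqrt\Lambda/r^2 .
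\]
We fix $\Lambda$ so large that $C\sqrt\Lambda\leq\Lambda$. Then $\varphi$ is a barrier, and the induction is complete.

Finally, $\Delta v\leq(v-f)/t_0\leq C/r$ on $B(x,r+1)$, so $|\Delta v|\leq C/r$ on $V$. Fix a smooth function $\Theta:[0,\infty)\to[0,1]$ with $\Theta(0)=0$ and $\Theta=1$ on $[1/4,\infty)$. By Taylor's formula, $\chi:=\Theta(v/r)$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:exit}
Let $\rho(x)>2r$. Then $\PP_x(\tau(x,r)\leq t)\leq Ct/r^2$. If $t\geq1$, this probability is also at most $Ce^{-cr/\sqrt t}$.
\end{corollary}

\begin{proof}
The first bound is Dynkin's formula for $1-\chi$. For the second, choose $s=C\sqrt t$ such that the first bound for radius $s$ is at most $1/e$. We may assume $r\geq2s$. To leave $B(x,r)$ by time $t$, the walk must successively leave $\lfloor r/(s+1)\rfloor$ balls of radius $s$ centered in $B(x,r)$, each within time $t$. The strong Markov property finishes the proof.
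\end{proof}

\section{Gradient estimates}

The exit time bound allows us to localize the gradient estimates for the heat equation.

\begin{theorem}\label{thm:grad}
Let $r\geq1$ and $\rho(x)>r$. Let $u$ be caloric with $|u|\leq1$ on $[0,t]\times B(x,r)$. Suppose that $t\geq r^2$, or that $\Gamma u_0\leq r^{-2}$ on $B(x,r)$. Then $\Gamma u_t(x)\leq C/r^2$.
\end{theorem}

\begin{proof}
In the first case, we assume $t=r^2$ and put $\delta(s,y):=\min\{\sqrt s,\,r-d(x,y)\}$. In the second case, we put $\delta(s,y):=r-d(x,y)$. Let $M$ be the maximum of $\delta^2\Gamma u$ on $[0,t]\times B(x,r-1)$, attained at $(s,y)$, and write $\delta=\delta(s,y)$. We have to show $M\leq C$, which is clear if $\delta\leq12$.

Otherwise let $\theta\in(0,1/2)$. On $B(y,\delta/4+1)$ and at times in $[s-\theta\delta^2,s]\cap[0,t]$, we have $\Gamma u\leq4M/\delta^2$. By Corollary~\ref{cor:exit}, the walk from $y$ leaves $B(y,\delta/4)$ by time $\theta\delta^2$ with probability at most $C\theta$.

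Suppose $s\geq\theta\delta^2$, which always holds in the first case. By \eqref{eq:bochner}, we can apply \eqref{eq:dynkin} to $Q_\sigma=2\sigma\Gamma u_{s-\theta\delta^2+\sigma}+u_{s-\theta\delta^2+\sigma}^2$ for $0\leq\sigma\leq\theta\delta^2$. This gives $2\theta M\leq1+C\theta^2M$. If $s<\theta\delta^2$, we apply \eqref{eq:dynkin} to $\Gamma u$ on $[0,s]$ and get $M\leq1+C\theta M$. In both cases, a small $\theta$ yields $M\leq C$.
\end{proof}

In particular, $\Gamma P_tf(x)\leq C\|f\|_\infty^2/t$ whenever $\rho(x)>\sqrt t$; for $t<1$ this is trivial. We also need the sharp constant.

\begin{lemma}\label{lem:revP}
If $1\leq t\leq r^2$ and $\rho(x)>3r$, then
\[
2t\,\Gamma P_tf(x)\leq P_t(f^2)(x)+Ce^{-cr/\sqrt t}\|f\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
The function $Q_s=2s\Gamma P_sf+(P_sf)^2$ satisfies $(\partial_s-\Delta)Q\leq0$ outside $W$, and $Q\leq C\|f\|_\infty^2$ on $[0,t]\times B(x,r+1)$. Apply \eqref{eq:dynkin} and Corollary~\ref{cor:exit}.
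\end{proof}

\section{Volume doubling and Harnack inequalities}

The next proof localizes Wang's log-Harnack inequality \cite{Wan10}, which was used for volume doubling on graphs in \cite{DLZ26}.

\begin{proposition}\label{pro:doubling}
If $\rho(x)\gg r$, then $|B(x,2r)|\leq C|B(x,r)|$.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$ such that $\PP_x(\tau(x,r)\leq t)\leq1/2$ for $t:=\theta r^2$. Put $C_1:=8/\theta+1$ and $\eta:=e^{-2C_1}/4$. Let $\rho(x)>Kr$. We may assume that $r$ is large, since the claim is trivial for bounded $r$. Define
\[
f:=\eta+\one_{B(x,r)},\qquad h_s:=\log P_sf,\qquad F_s:=P_{t-s}h_s .
\]
Then $\partial_sF_s=P_{t-s}\Psi_s$, where
\[
\Psi_s(y):=\sum_{z\sim y}\big(e^{h_s(z)-h_s(y)}-1-(h_s(z)-h_s(y))\big)\geq0 .
\]
Let $s\in[t/2,t]$. We have $|h_s|\leq C$, and Theorem~\ref{thm:grad} gives $\Gamma h_s\leq C/r^2$ on $\{\rho>r\}$. As $r$ is large, $\Gamma h_s\leq2\Psi_s$ there. The second case of Theorem~\ref{thm:grad} gives $\Gamma P_\sigma h_s\leq C/r^2$ on $\{\rho>2r\}$ for all $\sigma\geq0$. Let $y\in B(x,2r)$ and apply \eqref{eq:dynkin} to $\Gamma P_\sigma h_s$ on $B(y,Kr/4)$. By Corollary~\ref{cor:exit}, for large $K$,
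\begin{equation}\label{eq:HJ}
\Gamma F_s(y)\leq2P_{t-s}\Psi_s(y)+CK^{-2}r^{-2}\leq2\partial_sF_s(y)+r^{-2}.
\end{equation}

Join $x$ to $y\neq x$ by a geodesic with $n\leq2r$ edges. Divide $[t/2,t]$ into $n$ intervals of length $\ell=t/(2n)$. On the $i$-th interval, let $g(s)$ interpolate linearly from $F_s(z)$ to $F_s(z')$, where $zz'$ is the $i$-th edge. Put $a=F_s(z')-F_s(z)$. Both $\Gamma F_s(z)$ and $\Gamma F_s(z')$ are at least $a^2/2$, so \eqref{eq:HJ} gives
\[
g'\geq a^2/4-r^{-2}-|a|/\ell\geq-\ell^{-2}-r^{-2}.
\]
Integrating yields $F_t(y)\geq F_{t/2}(x)-C_1$, which also holds for $y=x$. Moreover, $F_{t/2}(x)\geq P_t(\log f)(x)\geq\frac12\log\eta$. Hence $P_tf(y)\geq e^{-C_1}\sqrt\eta=2\eta$, that is, $P_t\one_{B(x,r)}\geq\eta$ on $B(x,2r)$. Since $P_t$ preserves sums, $\eta|B(x,2r)|\leq|B(x,r)|$.
\end{proof}

By iteration, there is $N=N(D)$ such that
\begin{equation}\label{eq:doubling}
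|B(x,r)|\leq C(r/s)^N|B(y,s)|\qquad\text{if }\rho(x)\gg r\geq s>0\text{ and }y\in B(x,r).
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\rho(z)\gg r\geq1$.
\begin{enumerate}[(i)]
\item If $u\geq0$ is caloric on $[0,r^2]\times B(z,r)$, then $u_{r^2}(z)\leq C|B(z,r)|^{-1}\sup_s\sum_{B(z,r)}u_s$.
\end{enumerate}
Moreover, for $1\leq t\leq r^2$ and $x\in V$:
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item $p_t(x,z)\leq C/|B(z,\sqrt t)|$, and $p_t(x,z)\leq Ce^{-cr/\sqrt t}/|B(z,\sqrt t)|$ if $d(x,z)\geq r$.
\item $|\nabla p_t(\cdot,z)|(x)\leq C/(\sqrt t\,|B(z,\sqrt t)|)$ if $\rho(x)>\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta(s,y):=\min\{\sqrt s,\,r-d(z,y)\}$, and let $\delta^Nu$ attain its maximum on the cylinder at $(s,y)$. Write $\delta=\delta(s,y)$ and $a=u_s(y)$. Then $u\leq2^Na$ on $[s-\delta^2/4,s]\times B(y,\delta/2)$. By Theorem~\ref{thm:grad}, $u_s\geq a/2$ on $B(y,c\delta)$; this is trivial if $c\delta<1$. By \eqref{eq:doubling},
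\[
r^Nu_{r^2}(z)\leq\delta^Na\leq Cr^N|B(z,r)|^{-1}\sum_{B(z,r)}u_s ,
\]
which is (i).

Applying (i) to $p_s(x,\cdot)$ with radius $\sqrt t$ gives
\[
p_t(x,z)\leq C|B(z,\sqrt t)|^{-1}\sup_{s\leq t}\PP_x\big(X_s\in B(z,\sqrt t)\big).
\]
If $d(x,z)\geq r\geq8\sqrt t$, the walk has to visit a vertex $y$ with $d(y,z)=\lceil r/2\rceil$ and then leave $B(y,r/4)$. Corollary~\ref{cor:exit} now gives (ii). Claim (iii) follows from (ii) and Theorem~\ref{thm:grad}, and it is trivial for $t\leq4$.
\end{proof}

\begin{theorem}\label{thm:local}
There are $K,C$ depending only on $D$ with the following property. Let $r\geq1$, and suppose that $CD(0,\infty)$ holds on $B:=B(x,Kr)$. Then:
\begin{enumerate}[(i)]
\item $|B(x,2r)|\leq C|B(x,r)|$.
\item $\sum_{B(x,r)}(f-\bar f)^2\leq Cr^2\sum_B\Gamma f$, where $\bar f$ is the mean of $f$ on $B(x,r)$.
\item If $u\geq0$ is caloric on $[0,Kr^2]\times B$, then $u_s(y)\leq Cu_{Kr^2}(z)$ for $s\in[r^2,2r^2]$ and $y,z\in B(x,r)$.
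\item If $u\geq0$ is harmonic on $B$, then $|\nabla u|(x)\leq Cu(x)/r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $W=V\setminus B$. Claim (i) is Proposition~\ref{pro:doubling}. The others follow in the standard way from a lower bound for the heat kernel $p^B$ of the walk killed outside $B$. Let $t\in[Kr^2/2,Kr^2]$, so that $\rho(x)\gg\sqrt t$ if $K$ is large. By Corollary~\ref{cor:exit}, Cauchy-Schwarz and \eqref{eq:doubling},
\[
p_t^B(x,x)=\sum_yp^B_{t/2}(x,y)^2\geq c/|B(x,\sqrt t)|,
\]
with $c$ independent of $K$. Since $p^B\leq p$, the proof of Lemma~\ref{lem:kernel}~(iii) also applies to $p^B$, in both variables. Hence $p_t^B\geq c/|B(x,\sqrt t)|$ on $B(x,c\sqrt t)^2$. Fixing a large $K$, we obtain
\begin{equation}\label{eq:lower}
p_t^B(y,z)\geq c/|B(x,r)|\qquad\text{for }y,z\in B(x,2r).
\end{equation}
The heat kernel $q_t$ of the subgraph induced on $B$ dominates $p_t^B$. By the spectral theorem, $\frac12\sum_{y,z}q_t(y,z)(f(y)-f(z))^2\leq t\sum_B\Gamma f$. Together with \eqref{eq:lower}, this is (ii). For $u$ and $z$ as in (iii), and $s\leq2r^2$, we have
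\[
u_{Kr^2}(z)\geq\sum_yp^B_{Kr^2-s}(z,y)u_s(y)\geq c|B(x,r)|^{-1}\sum_{B(x,2r)}u_s .
\]
Now Lemma~\ref{lem:kernel}~(i) gives (iii). In (iv), we get $u\leq Cu(x)$ on $B(x,r)$ from (iii), and Theorem~\ref{thm:grad} applies.
\end{proof}

Replacing $r$ by $r/K$ in (iv) gives the Cheng-Yau estimate stated in the introduction. For $1\leq r<K$, it follows from $u(y)\leq Du(x)$ for $y\sim x$.

\section{Local volume bounds}\label{sec:localgrowth}

We now find the sharp exponent on balls far from $W$. As in \cite{DLZ26}, we combine an entropy estimate with the fact that harmonic functions of constant gradient norm have at most $k$ independent gradients. We need local and quantitative forms of both steps.

\begin{lemma}\label{lem:rigid}
There is $L=L(D)$ such that for every $x$ with $\rho(x)>L$, there is a subspace $\mathcal T_x\subset\R^{\deg x}$ of dimension at most $k$ with
\[
\dist(\nabla f(x),\mathcal T_x)^2\leq C\sum_{y\in B(x,L)}\Gamma_2f(y)\qquad\text{for all }f.
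\]
\end{lemma}

\begin{proof}
The sum on the right is a positive semidefinite form on the functions on $B(x,L+2)$. Let $H_L$ be its kernel and $\mathcal T_x:=\{\nabla f(x):f\in H_L\}$. The inequality then holds with a constant depending on the rooted graph $B(x,L+2)$, for which there are finitely many possibilities. It remains to find $L$ such that always $\dim\mathcal T_x\leq k$.

Suppose there is none. A subsequence of counterexamples converges locally to a rooted graph $(G,x)$ satisfying $CD(0,\infty)$ everywhere, in which $\dim\mathcal T_x>k$ for every $L$. For fixed $L$, the restrictions of $H_{L'}$ to $B(x,L+2)$ stabilize as $L'\to\infty$. Hence the space $H:=\{u:\Gamma_2u=0\text{ on }V\}$ has a gradient space $\mathcal T:=\{\nabla u(x):u\in H\}$ of dimension larger than $k$.

Let $u\in H$. By Lemma~\ref{lem:dim}, $u$ is harmonic, and then so is $\Gamma u$. By Theorem~\ref{thm:local}~(iv), non-negative harmonic functions are constant. Thus $\Gamma u$ and $\Delta(u^2)=2\Gamma u$ are constant. Cauchy-Schwarz gives $0=2\Gamma_2(u,u^2)=\Delta\Gamma(u,u^2)$. Since
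\[
\Gamma(u,u^2)=2u\Gamma u+\tfrac12m_3,\qquad m_3(y):=\sum_{z\sim y}(u(z)-u(y))^3,
\]
the bounded function $m_3$ is harmonic, hence constant. When $m_3$ is summed over a ball, the interior edges cancel. Balls grow polynomially by \eqref{eq:doubling}, so $m_3=0$.

By polarization, $\sum_ia_ib_ie_i=0$ for all $a,b,e\in\mathcal T$. Choose $e\in\mathcal T$ whose support contains the supports of all elements of $\mathcal T$. Coordinatewise multiplication by $e$ maps $\mathcal T$ injectively into $\mathcal T^\perp$. Hence $2\dim\mathcal T\leq D$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:localgrowth}
If $\rho(o)\gg r\geq1$, then $|B(o,r)|\leq Cr^k$.
\end{theorem}

\begin{proof}
We may assume $r=2^n$ with $n\geq1$. Let $B:=B(o,r)$. For $0\leq j\leq n$ and $z\in B$, put
\[
\eps_j:=2^{-\min\{j,n-j\}},\qquad a_j(z):=\frac{\eps_j}{|B(z,2^j)|},\qquad s_j:=C_22^j\log(2/\eps_j).
\]
Note that $s_j/r\leq C(1+n-j)2^{j-n}$. For given $t\in[1,r^2)$, let $j$ be determined by $4^j\leq t<4^{j+1}$. By Lemma~\ref{lem:kernel} and Corollary~\ref{cor:exit}, we can fix $C_2$ such that
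\begin{equation}\label{eq:tails}
p_t(x,z)\leq a_j(z)\ \text{ if }d(x,z)\geq s_j-1,\qquad\PP_z\big(\tau(z,s_j)\leq4^{j+1}\big)\leq\eps_j .
\end{equation}

\emph{Step 1: A truncated entropy.} Let $\Phi_a(p):=p\log(p/a)-p+a$ for $p\geq a$, and $\Phi_a(p):=0$ otherwise. Fix $z\in B$, write $p=p_t(\cdot,z)$ and $a_j=a_j(z)$, and put $S(t,a):=\sum_x\Phi_a(p(x))$. We use \eqref{eq:tails} and the inequality $\log\alpha-\log\beta\leq\frac12(\alpha-\beta)(\alpha^{-1}+\beta^{-1})$ for $\alpha\geq\beta>0$ to get
\[
-\partial_tS(t,a_j)=\sum_x\Gamma\big(p,\log(p\vee a_j)\big)(x)\leq\sum_{x\in B(z,s_j)}\frac{\Gamma p(x)}{p(x)\vee a_j}=:\mathcal D_t(z).
\]
Next, $-a\,\partial_aS(t,a)=1-\sum_xp(x)\wedge a$. The ratio $a_j/a_{j+1}$ is bounded above and below. For $a$ between $a_j$ and $a_{j+1}$ and time $4^{j+1}$, \eqref{eq:doubling} and \eqref{eq:tails} give
\[
\sum_xp(x)\wedge a\leq a|B(z,s_j)|+\eps_j\leq C\sqrt{\eps_j}.
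\]
Therefore $S(4^{j+1},a_{j+1})-S(4^{j+1},a_j)\geq\log(a_j/a_{j+1})-C\sqrt{\eps_j}$. We have $S\geq0$, and $S(r^2,a_n)\leq C$ by Lemma~\ref{lem:kernel}~(ii). Summing over $j$ and using $a_0/a_n\geq c|B|$ yields
\begin{equation}\label{eq:entropy}
\log|B|\leq C+\int_1^{r^2}\mathcal D_t(z)\,dt\qquad\text{for all }z\in B.
\end{equation}

\emph{Step 2: The Fisher information in the starting point.} Choose $C_3$ with $r+s_j\leq C_3r$ for all $j$, and let $x\in B(o,C_3r)$. On $\R^{\deg x}$, consider the quadratic form
\[
I_x(e):=\sum_{z\in B}\frac{\langle e,\nabla p_t(\cdot,z)(x)\rangle^2}{p_t(x,z)\vee a_j(z)} .
\]
For a unit vector $e$, let $f(z):=\langle e,\nabla p_t(\cdot,z)(x)\rangle/(p_t(x,z)\vee a_j(z))$ on $B$, and $f:=0$ elsewhere. Then $\langle e,\nabla P_tf(x)\rangle=I_x(e)$ and $P_t(f^2)(x)\leq I_x(e)$. Also $\|f\|_\infty\leq C/(\eps_j\sqrt t)$ by Lemma~\ref{lem:kernel}~(iii). Lemma~\ref{lem:revP} is now a quadratic inequality for $I_x(e)$, which gives
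\[
I_x(e)\leq\frac1{2t}+\frac{Ce^{-cr/\sqrt t}}{\eps_jt}.
\]
We use this bound on $\mathcal T_x$ and Lemma~\ref{lem:rigid} on $\mathcal T_x^\perp$. This yields
\begin{equation}\label{eq:trace}
\tr I_x\leq\frac k{2t}+\frac{Ce^{-cr/\sqrt t}}{\eps_jt}+C\sum_{z\in B}\frac1{a_j(z)}\sum_{y\in B(x,L)}\Gamma_2p_t(\cdot,z)(y).
\end{equation}
Let $\chi$ be a cutoff from Theorem~\ref{thm:cutoff} with center $o$ and radius $8(C_3r+L)$. For $p=p_t(\cdot,z)$, the spectral theorem gives
\[
\sum\chi\Gamma_2p=\tfrac12\sum\Delta\chi\,\Gamma p-\sum\chi\Gamma(p,\Delta p)\leq\frac C{t^2}\|p_{t/2}(\cdot,z)\|_2^2\leq\frac C{t^2|B(z,2^j)|}.
\]
Since $\chi\Gamma_2p\geq0$, the last term of \eqref{eq:trace}, summed over $x\in B(o,C_3r)$, is at most $C|B|/(\eps_jt^2)$.

\emph{Step 3: Averaging.} Let $\psi:=(1-d(o,\cdot)/r)_+$. By doubling, $\sum\psi\geq c|B(o,C_3r)|$. Exchanging the order of summation,
\[
\sum_z\psi(z)\mathcal D_t(z)\leq\sum_{x\in B(o,C_3r)}\big(\psi(x)+s_j/r\big)\tr I_x\leq\frac{k/2+Ce_j}t\sum\psi ,
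\]
where $e_j:=s_j/r+\eps_j^{-1}e^{-c2^{n-j}}+\eps_j^{-1}4^{-j}$. The sum $\sum_je_j$ is bounded independently of $n$. Averaging \eqref{eq:entropy} against $\psi$ gives $\log|B|\leq k\log r+C$.
\end{proof}

\section{Volume bounds with exceptions}\label{sec:exceptions}

From now on, $W$ is finite and non-empty. We put
\[
\Omega_r:=\{\rho\leq r\},\qquad M:=|\Omega_1|\leq(D+1)|W| .
\]
The first lemma uses the observation from \cite{Mun18} that the curvature on $W$ is irrelevant for functions which are constant on $\Omega_1$.

\begin{lemma}\label{lem:flat}
There is $b=b(D)>1$ with the following property. Let $R>0$ and $t=b^2R^2$. Let $|f|\leq1$, and let $|f(x)-f(y)|\leq4/R$ for $x\sim y$. If $v:=J_tf$ vanishes on $\Omega_1$, then $|v|\leq\rho/(20R)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:res}~(iv), $\Gamma_2v\geq0$ on all of $V$. So Lemma~\ref{lem:res}~(iii) gives $-t\Delta\Gamma v\leq C/R^2$. Moreover,
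\[
(1-t\Delta)v^2=2vf-v^2-2t\Gamma v\leq1-2t\Gamma v,
\]
whence $J_t\Gamma v\leq1/(2t)$. For $s=bR^2$, we have $(1-s\Delta)\Gamma v\leq\Gamma v+C/(bR^2)$. By Lemma~\ref{lem:res}~(i),
\[
\Gamma v\leq bJ_t\Gamma v+\frac C{bR^2}\leq\frac C{bR^2}.
\]
Choose $b$ large and sum along a shortest path to $W$.
\end{proof}

We compare two scales $r$ and $R:=Ar$, where $A\geq8$ and $r\geq r_0$ for a large $r_0=r_0(D)$. Constants $C_A$ may depend on $A$ and $D$, whereas $C$ still depends only on $D$. Let $d'$ be the path metric of the subgraph induced on $U':=\{\rho>r/3\}$, with balls $B'(x,\cdot)$.

Fix an integer $s$ with $cr\leq s<r/16$ such that $\rho\gg s$ on $U'$. For $y\in U'$, every subset of $B(y,2s)$ is covered by $C$ balls of radius $s$ centered in that subset, by \eqref{eq:doubling}. By induction on $j$, each $B'(x,js)$ is covered by $C^j$ balls of radius $s$ centered in $U'$. Theorem~\ref{thm:localgrowth} gives
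\begin{equation}\label{eq:intrinsic}
|B'(x,\ell r)|\leq C^\ell r^k\qquad\text{for }x\in U',\ \ell\geq1 .
\end{equation}

Let $T$ be an independent exponential time with mean $t:=b^2R^2$, and let $\tau$ be the hitting time of $\Omega_r$. Define
\[
\phi:=\min\{1,(\rho-r)_+/R\},\qquad g(x):=\E_x[\phi(X_T);\,T<\tau].
\]
Thus $g=0$ on $\Omega_r$, and $(1-t\Delta)g=\phi$ outside $\Omega_r$. The next lemma is the key step. It says that $g$ decays linearly towards $W$, except in at most $M$ places.

\begin{lemma}\label{lem:bad}
The set $Z:=\{x:g(x)>\rho(x)/(4R)\}$ satisfies $|Z|\leq C_AMr^k$.
\end{lemma}

\begin{proof}
We start by localizing the walk. Divide its path into steps, each of which ends when the walk has left the ball of radius $r/3$ around the starting point of the step. A step starting outside $\Omega_r$ stays within $d'$-distance $r$ of its starting point. By Corollary~\ref{cor:exit}, it lasts longer than $cr^2$ with probability at least $1/2$. So, given that $T$ has not yet occurred, it occurs during this step with probability at least $c/A^2$. Hence there is $\ell=\ell(D,A)$ such that for all $x\notin\Omega_r$,
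\begin{equation}\label{eq:stay}
\PP_x\big(X\text{ leaves }B'(x,\ell r)\text{ by time }T\wedge\tau\big)\leq\frac1{20A}\leq\frac{\rho(x)}{20R}.
\end{equation}

Let $x_1,\dots,x_n\in Z$ have pairwise $d'$-distances larger than $2(\ell r+R)$. By \eqref{eq:intrinsic}, it suffices to show $n\leq M$. Put
\[
f_i:=\phi\cdot\big(1-(d'(x_i,\cdot)-\ell r)_+/R\big)_+\quad\text{on }U',\qquad f_i:=0\quad\text{elsewhere}.
\]
These functions have disjoint supports, and each changes by at most $2/R$ along an edge.

Suppose $n>M$. Then there is a non-trivial combination $f=\sum_i\alpha_if_i$ such that $v:=J_tf$ vanishes on $\Omega_1$. We may assume $\alpha_1=1=\max_i|\alpha_i|$. Lemma~\ref{lem:flat} gives $|v|\leq\rho/(20R)$. By the strong Markov property,
\[
v(x_1)=\E_{x_1}[f(X_T);\,T<\tau]+\E_{x_1}[v(X_\tau);\,\tau\leq T].
\]
The last term is at least $-\rho(x_1)/(20R)$. Since $f=\phi$ on $B'(x_1,\ell r)$, the first term on the right is at least $g(x_1)-2\rho(x_1)/(20R)$ by \eqref{eq:stay}. Hence $g(x_1)\leq\rho(x_1)/(5R)$, contradicting $x_1\in Z$.
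\end{proof}

We turn this decay into a volume bound by estimating the flux into $\Omega_r$.

\begin{lemma}\label{lem:recursion}
We have $|\Omega_R\setminus\Omega_{R/2}|\leq CA\,|\Omega_{4r}|+C_AMr^k$.
\end{lemma}

\begin{proof}
Take a maximal set $\{y_i\}$ in $\{3r\leq\rho\leq4r\}$ with pairwise distances larger than $r/8$. Let $\chi_i$ be the cutoffs for $B(y_i,r)$ from Theorem~\ref{thm:cutoff}. By the covering argument preceding \eqref{eq:intrinsic}, the balls $B(y_i,r+1)$ have bounded overlap. Define $\zeta:=\Theta(\sum_i\chi_i)$ on $\Omega_{4r}$ and $\zeta:=1$ elsewhere, with $\Theta$ as in the proof of Theorem~\ref{thm:cutoff}. Then $\zeta=0$ on $\{\rho<2r\}$ and $\zeta=1$ on $\{\rho\geq3r\}$, and $|\Delta\zeta|\leq Cr^{-2}\one_{\Omega_{4r}}$.

The bounded function $w:=\phi-g$ vanishes on $\Omega_r$. Outside $\Omega_r$, it satisfies $w=-t\Delta g$ and $(1-t\Delta)w=-t\Delta\phi$. Since $1-\phi$ is finitely supported, $w$ and $1-g$ are summable. As $1-\zeta$ is finitely supported too, we may sum by parts:
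\[
\sum\zeta w=-t\sum g\Delta\zeta\leq CA^2\sum_{\Omega_{4r}}g\leq CA^2\big(A^{-1}|\Omega_{4r}|+|Z|\big).
\]
Here we used $g\leq1/A$ on $\Omega_{4r}\setminus Z$, and $g\leq1$ on $Z$.

On the other hand, $\phi\geq\min\{1,\rho/(2R)\}$ on $\{\rho\geq2r\}$. Therefore $\zeta w\geq0$ outside $Z$, and $\zeta w\geq1/8$ on $(\Omega_R\setminus\Omega_{R/2})\setminus Z$. On $Z$, we have $\zeta w\geq-1$. Hence $\sum\zeta w\geq\frac18|\Omega_R\setminus\Omega_{R/2}|-2|Z|$, and Lemma~\ref{lem:bad} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a connected simple graph with degrees at most $D$, where $D\geq4$. Suppose that $G$ satisfies $CD(0,\infty)$ outside a finite non-empty set $W$. Then for all $R\geq1$,
\[
|\{x:d(x,W)\leq R\}|\leq C\,|W|\,R^{\lfloor D/2\rfloor},
\]
where $C$ depends only on $D$.
\end{theorem}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{lem:recursion}. Since $k\geq2$, we can fix $A\geq8$ with $CA(4/A)^k\leq1/4$. We show $|\Omega_R|\leq C_*MR^k$ for a large $C_*=C_*(D)$. For $1\leq R\leq Ar_0$, this follows from the degree bound. Let $R>Ar_0$, and suppose that the bound holds for all radii in $[1,R/2]$. Lemma~\ref{lem:recursion} with $r=R/A$ gives
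\[
|\Omega_R|\leq\big(2^{-k}+CA(4/A)^k\big)C_*MR^k+C_AMR^k\leq\big(C_*/2+C_A\big)MR^k .
\]
The induction closes if $C_*\geq2C_A$.
\end{proof}

The theorem is sharp up to the constant. Take $n\geq2$ copies of $\Z^k$ and delete the edge $\{0,e_1\}$ in each. Join $e_1$ in the $i$-th copy to $0$ in the next copy, cyclically. The resulting graph is $2k$-regular and satisfies $CD(0,\infty)$ outside the $2$-neighborhood $W$ of the new edges. Here $|W|\leq Cn$ and $|\Omega_R|\geq cnR^k$.

\section{Eigenvalues and ends}

\begin{corollary}\label{cor:eigen}
Let $G$ be finite, and let $0=\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $-\Delta$. Let $W$ be the possibly empty set of vertices at which $CD(0,\infty)$ fails. Then
\[
\lambda_j\leq C\left(\frac{|W|+j}{|V|}\right)^{2/k}\qquad\text{for }1\leq j\leq|V| .
\]
\end{corollary}

\begin{proof}
Let $r:=c(|V|/(|W|+j))^{1/k}$ with a small $c$. If $r<1$, use $\lambda_j\leq2D$. Otherwise, note that Theorem~\ref{thm:main} applies to every non-empty superset of $W$. So we can successively choose $x_1,\dots,x_j$ with $d(x_i,W\cup\{x_1,\dots,x_{i-1}\})\gg r$. The cutoffs for $B(x_i,r)$ from Theorem~\ref{thm:cutoff} have disjoint and non-adjacent supports. By \eqref{eq:doubling}, their Rayleigh quotients are at most $C/r^2$. The min-max principle gives the claim.
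\end{proof}

In particular, a graph with spectral gap $\lambda$ has at least $c\lambda^{k/2}|V|-2$ negatively curved vertices.

Counting linear conditions also bounds the number of ends. The use of harmonic functions for this purpose goes back to \cite{LT92}, and non-parabolic ends of graphs were treated in \cite{HM22}.

\begin{proposition}\label{pro:ends}
If $G$ satisfies $CD(0,\infty)$ outside a finite non-empty set $W$, then $G$ has at most $(D+1)|W|$ ends.
\end{proposition}

\begin{proof}
Suppose that for some $s\geq1$, the set $V\setminus\Omega_s$ has $n>M$ infinite components $E_1,\dots,E_n$. Let $R>s$ be so large that $\Omega_R$ contains all finite components. The functions which are harmonic on $\Omega_R$ and constant on each $E_i\setminus\Omega_R$ form a space of dimension $n$. So this space contains some $u\neq0$ which vanishes on $\Omega_1$.

Let $F_i$ be the sum of $u(y)-u(x)$ over the edges from $x\in\Omega_s$ to $y\in E_i$. Summing $\Delta u$ over $\{u>a\}$ shows that
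\begin{equation}\label{eq:cut}
\sum_{x\sim y,\ u(x)<a<u(y)}(u(y)-u(x))\leq\sum_i|F_i|\qquad\text{for almost all }a\in\R .
\end{equation}
We may therefore normalize $\sum_i|F_i|=1$, and then $u$ changes by at most one along each edge. Letting $R\to\infty$ along a subsequence, we obtain a harmonic function $u$ on $V$ which vanishes on $\Omega_1$ and satisfies \eqref{eq:cut} with $\sum_i|F_i|=1$. Fix $x$ with $\Gamma u(x)>0$. By Lemma~\ref{lem:res}~(iv), the bounded function $\Gamma u$ is subharmonic on $V$.

If $G$ is recurrent, then $\Gamma u$ is constant, which is impossible as it vanishes on $W$. If $G$ is transient, then the Green function with pole $x$ is bounded. Integrating \eqref{eq:cut} gives $\sum_{\{|u|\leq a\}}\Gamma u\leq2a+2$ for $a>0$. Moreover, $\E_x(u(X_\sigma)-u(x))^2\leq D\sigma$. With $a=t^{2/3}$, we get for $t\to\infty$
\[
t\,\Gamma u(x)\leq\int_0^t\E_x\Gamma u(X_\sigma)\,d\sigma=O(a)+O(t^2/a^2)=O(t^{2/3}),
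\]
a contradiction.
\end{proof}

\section{Discussion and outlook}\label{sec:discussion}

Two different cutoffs appear in this paper. The obstacle problem \eqref{eq:obstacle} hides an exception set of any size, provided that it is far away. The linear conditions in Lemma~\ref{lem:bad} hide a nearby exception set, at a price proportional to its cardinality. Neither uses any information about the curvature on $W$.

We have treated unweighted graphs only. This matters in Lemmas~\ref{lem:dim} and~\ref{lem:rigid}. In view of \cite{DLZ26}, we expect that the results extend to weights which are bounded above and below. The constant in Theorem~\ref{thm:main} is not explicit, because Lemma~\ref{lem:rigid} is proved by compactness.

Two further questions remain open. First, does the bound
\[
|B(x,r)|\leq C\big(1+|W\cap B(x,2r)|\big)r^k
\]
hold? This would contain both Theorem~\ref{thm:localgrowth} and Theorem~\ref{thm:main}, and it would apply to infinite exception sets. Second, can $\Omega_{2r}\setminus\Omega_r$ always be covered by $C|W|$ balls of radius $r/2$, in analogy with Liu's ball covering theorem for manifolds \cite{Liu92}? Such a covering, combined with Theorem~\ref{thm:local}, would be a natural route to bounding the dimension of spaces of harmonic functions of polynomial growth in terms of $|W|$.

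\begin{thebibliography}{BHL+15}

\bibitem[BHL+15]{BHLLMY15} F.~Bauer, P.~Horn, Y.~Lin, G.~Lippner, D.~Mangoubi and S.-T.~Yau. Li-Yau inequality on graphs. \emph{J. Differential Geom.} 99 (2015).

\bibitem[BPS26]{BPS26} G.~Blachar, H.~Pajot and J.~Salez. Edge-regular graphs with non-negative curvature have polynomial growth. arXiv:2606.11094.

\bibitem[CLP20]{CLP20} D.~Cushing, S.~Liu and N.~Peyerimhoff. Bakry-\'Emery curvature functions on graphs. \emph{Canad. J. Math.} 72 (2020).

\bibitem[DLZ26]{DLZ26} Y.~Ding, S.~Liu and C.~Zhou. Wang's log-Harnack inequality for Markov chains and its applications. arXiv:2611.02010.

\bibitem[EM12]{EM12} M.~Erbar and J.~Maas. Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem[GHH26]{GHH26} Q.~Guo, X.~Huang and Y.~C.~Huang. Nonnegative Bakry-\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities. arXiv:2607.15522.

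\bibitem[HLLY19]{HLLY19} P.~Horn, Y.~Lin, S.~Liu and S.-T.~Yau. Volume doubling, Poincar\'e inequality and Gaussian heat kernel estimate for non-negatively curved graphs. \emph{J. Reine Angew. Math.} 757 (2019).

\bibitem[HM22]{HM22} B.~Hua and F.~M\"unch. Graphs with nonnegative curvature outside a finite subset, harmonic functions and number of ends. arXiv:2210.00514.

\bibitem[Liu92]{Liu92} Z.-D.~Liu. Ball covering on manifolds with nonnegative Ricci curvature near infinity. \emph{Proc. Amer. Math. Soc.} 115 (1992).

\bibitem[LMPR19]{LMPR19} S.~Liu, F.~M\"unch, N.~Peyerimhoff and C.~Rose. Distance bounds for graphs with some negative Bakry-\'Emery curvature. \emph{Anal. Geom. Metr. Spaces} 7 (2019).

\bibitem[LT92]{LT92} P.~Li and L.-F.~Tam. Harmonic functions and the structure of complete manifolds. \emph{J. Differential Geom.} 35 (1992).

\bibitem[LY10]{LY10} Y.~Lin and S.-T.~Yau. Ricci curvature and eigenvalue estimate on locally finite graphs. \emph{Math. Res. Lett.} 17 (2010).

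\bibitem[MR20]{MR20} F.~M\"unch and C.~Rose. Spectrally positive Bakry-\'Emery Ricci curvature on graphs. \emph{J. Math. Pures Appl.} 143 (2020).

\bibitem[M\"un18]{Mun18} F.~M\"unch. Perpetual cutoff method and discrete Ricci curvature bounds with exceptions. arXiv preprint, December 2018.

\bibitem[M\"un19]{Mun19} F.~M\"unch. Li-Yau inequality under $CD(0,n)$ on graphs. arXiv:1909.10242.

\bibitem[Oll09]{Oll09} Y.~Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256 (2009).

\bibitem[RP]{RP} E.~Russ and H.~Pajot. Infinite graphs satisfying the Bakry-\'Emery curvature condition $CD(0,n)$: the modified heat equation and applications to geometric analysis. Preprint.

\bibitem[Sal22]{Sal22} J.~Salez. Sparse expanders have negative curvature. \emph{Geom. Funct. Anal.} 32 (2022).

\bibitem[Sch99]{Sch99} M.~Schmuckenschl\"ager. Curvature of nonlocal Markov generators. In \emph{Convex Geometric Analysis}, MSRI Publ. 34, 1999.

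\bibitem[Wan10]{Wan10} F.-Y.~Wang. Harnack inequalities on manifolds with boundary and applications. \emph{J. Math. Pures Appl.} 94 (2010).

\end{thebibliography}
\end{document}
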